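\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cores}{cores}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sD}{\mathcal D}
\newcommand{\sK}{\mathcal K}
\newcommand{\sO}{\mathcal O}
\newcommand{\sU}{\mathcal U}
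\newcommand{\sX}{\mathcal X}
\newcommand{\cc}{\mathrm C}
\newcommand{\dd}{\mathrm D}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}

\title[Semi-integral points and infinite Brauer groups]{Semi-integral Brauer--Manin obstruction for infinite Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the closure of the Brauer--Manin set for strict Campana and Darmon points. For the $n$-torsion of the Brauer group, we determine this closure for every orbifold and every $n$. For the whole Brauer group, we determine it whenever the complement of the boundary has first Betti number zero, and more generally in the presence of a suitable torus action. As a consequence, we replace the finiteness hypothesis in a theorem of Mitankin, Nakahara and Streeter by two weaker geometric conditions, and we remove its regularity hypothesis. We show by examples that neither condition can be omitted.
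\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Campana points and Darmon points, known together as \emph{semi-integral points}, are rational points whose intersection multiplicities with a weighted boundary divisor must be large or divisible. Mitankin, Nakahara and Streeter \cite{MNS} attached to them a Brauer--Manin obstruction, using the Brauer group of the complement of the boundary. They proved that ramified classes do not obstruct the Hasse principle, provided that this group is finite modulo constants. The proviso comes from Harari's formal lemma \cite{HAR}, which treats finitely many classes at a time. It fails as soon as the complement has non-trivial first homology, for instance for every hypersurface of degree at least two in projective space. In this paper we investigate what happens without it.

Let $X$ be a smooth proper variety over a number field $K$. Let $D=\sum_\alpha(1-1/m_\alpha)D_\alpha$ be a finite sum over distinct prime divisors, with weights $m_\alpha\in\Z_{\ge2}\cup\{\infty\}$. Let $U$ be the complement of all the $D_\alpha$, and let $V$ be the complement of those of infinite weight. Fix a finite set of places $S$ containing the archimedean ones and a flat proper $\sO_S$-model $\sX$ of $X$. Let $\sD_\alpha$ be the closure of $D_\alpha$, and put $\sU=\sX\setminus\bigcup\sD_\alpha$.

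The symbol $*$ stands for $\cc$ (Campana) or $\dd$ (Darmon). Put $N_\alpha=\{0\}$ if $m_\alpha=\infty$. Otherwise put $N_\alpha=\{0\}\cup\Z_{\ge m_\alpha}$ if $*=\cc$ and $N_\alpha=m_\alpha\Z_{\ge0}$ if $*=\dd$. For $v\notin S$, let $M_v$ be the set of points of $U(K_v)$ whose intersection multiplicity with each $\sD_\alpha$ lies in $N_\alpha$. For $v\in S$, let $M_v=U(K_v)$. The space of \emph{strict adelic semi-integral points} is
\[
M=(\sX,\sD)^*_{\mathrm{st}}(\A_{K,S})=U(\A_K)\cap\prod_vM_v .
\]
We write $M^B$ for the subset orthogonal to $B\subset\Br U$, and $\overline{M^B}$ for its closure in $M$ in the product topology.

Let $\Br(X,D)$ be the group of $\sA\in\Br U$ whose residue along each $D_\alpha$ of finite weight is killed by $m_\alpha$. The result to be improved is \cite[Thm.~1.1(i),(ii)]{MNS}. It assumes that $\Br U/\Br K$ is finite, and deduces $M^{\Br U}\ne\emptyset$ from $M^{\Br V}\neq\emptyset$ in the Campana case, and from $M^{\Br(X,D)}\ne\emptyset$ in the Darmon case if each $D_\alpha\cap V$ is regular.

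Let $\Br^*U$ be the group of classes in $\Br U$ which vanish on $M_v$ for almost all $v$. It contains $\Br V$, and \cite[Thm.~3.16]{MNS} says that
\begin{equation}\label{eq:unram}
\Br^{\cc}U=\Br V,\qquad \Br^{\dd}U\subset\Br(X,D).
\end{equation}
A \emph{$*$-arc} is a morphism $\gamma\colon C\to\bar X$ from a smooth pointed curve $(C,c)$ over $\bar K\subset\CC$, such that $\gamma(C\setminus\{c\})\subset\bar U$ and $\ord_c\gamma^*D_\alpha\in N_\alpha$ for all $\alpha$. A small loop around $c$ defines a class in $H_1(U(\CC),\Z)$. Let $H_1^*(X,D)$ be the quotient of $H_1(U(\CC),\Z)$ by all these classes. Since $m_\alpha$ and $m_\alpha+1$ are coprime, $H_1^{\cc}(X,D)=H_1(V(\CC),\Z)$. The group $H_1^{\dd}(X,D)$ is a quotient of the abelianised orbifold fundamental group. Finally, consider the following condition.
\begin{enumerate}
\item[(H)] We have $H^1(X,\sO_X)=0$, and there is a $K$-torus $R$, acting on $X$ and preserving $U$, such that every $R$-invariant element of $\bar K[U]^*$ is constant.
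\end{enumerate}
The main case is $R=1$, in which (H) says exactly that $H_1(U(\CC),\Z)$ is finite. Condition (H) also holds for equivariant compactifications of homogeneous spaces $U$ of connected linear groups, with $R$ a maximal torus.

\begin{theorem}\label{thm:main}
Assume \emph{(H)} and $H_1^*(X,D)=0$. Then
\[
\overline{M^{\Br U}}=M^{\Br^*U}.
\]
In particular, under these assumptions:
\begin{enumerate}[label=\emph{(\roman*)}]
\item for $*=\cc$, if $M^{\Br V}\ne\emptyset$, then the Campana Hasse principle has no Brauer--Manin obstruction;
\item for $*=\dd$, if $M^{\Br(X,D)}\ne\emptyset$, then the Darmon Hasse principle has no Brauer--Manin obstruction, whatever the singularities of $D$.
\end{enumerate}
\end{theorem}

If $M\neq\emptyset$ and $\Br U/\Br K$ is finite, then $H_1(U(\CC),\Z)=0$ (Remark~\ref{rem:compare}). Hence Theorem~\ref{thm:main} contains \cite[Thm.~1.1(i),(ii)]{MNS}. Its Campana case covers every geometrically simply connected $X$ with finite weights, as long as the geometric components of $D$ are linearly independent in $\Pic\bar X$. For a geometrically irreducible hypersurface of degree $d\ge2$ and finite weight $m$ in projective space, $\Br U/\Br K$ is infinite, and the theorem applies to Campana points for all $m$ and to Darmon points when $\gcd(m,d)=1$.

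Theorem~\ref{thm:main} comes from a formula which needs no hypothesis at all. Let $n\ge1$, and let
\[
\bar Y\longrightarrow\bar W\longrightarrow\bar U
\]
be the connected \'etale covers of $\bar U$ with groups $H_1(U(\CC),\Z)/n$ and $H_1^*(X,D)/n$ respectively. An \emph{$n$-cover} is a cover $f\colon W\to U$ over $K$ which becomes isomorphic to $\bar W\to\bar U$ over $\bar K$. Let $M_{W,v}\subset W(K_v)$ and $M_W\subset W(\A_K)$ be the preimages of $M_v$ and $M$. Let $\Br^*W$ be the group of classes in $\Br W$ vanishing on $M_{W,v}$ for almost all $v$. The cover $\bar Y\to W$ is Galois, and we let $\Theta(W)$ be the image of the natural map $H^2(\Gal(\bar Y/W),\bar K^*)\to\Br W$. Set
\[
B_n(W)=\bigl(f^*((\Br U)[n])+\Theta(W)\bigr)\cap\Br^*W .
\]

\begin{theorem}\label{thm:torsion}
For every orbifold $(X,D)$, every model and every $n\geq1$, we have
\[
\overline{M^{(\Br U)[n]}}=\bigcup_{f\colon W\to U}f\bigl(M_W^{B_n(W)}\bigr),
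\]
where $f$ runs over the $n$-covers up to isomorphism. Only finitely many terms are non-empty, and for these $B_n(W)$ is finite modulo constants. Each point of the union agrees with a point of $M^{(\Br U)[n]}$ at any prescribed finite set of places.
\end{theorem}

Together with the next result, this determines $\overline{M^{\Br U}}$ under (H) alone.

\begin{theorem}\label{thm:full}
If \emph{(H)} holds, then $\overline{M^{\Br U}}=\bigcap_{n\ge1}\overline{M^{(\Br U)[n]}}$.
\end{theorem}

One might hope simply to delete the finiteness hypothesis from \cite[Thm.~1.1]{MNS}. Our last result shows that this is impossible, and that each of the two hypotheses of Theorem~\ref{thm:main} is needed even when the other holds.

\begin{theorem}\label{thm:sharp}
There are orbifolds over $\Q$, with $V\setminus U$ smooth and $\Br(X,D)=\Br V$, and models of them, such that
\[
M^{\Br V}\ne\emptyset\qquad\text{and}\qquad M^{\Br U}=\emptyset
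\]
for both Campana and Darmon points. One may further require either of the following:
\begin{enumerate}[label=\emph{(\roman*)}]
\item $X=\PP^2\times\PP^1$ and $H_1(U(\CC),\Z)$ is finite;
\item all weights are finite, $H_1^{\cc}(X,D)=H_1^{\dd}(X,D)=0$, and $H_1(U(\CC),\Z)$ has rank one.
\end{enumerate}
\end{theorem}

We do not describe $\overline{M^{\Br U}}$ when (H) fails. Remark~\ref{rem:conic} shows that the question then involves the existence of rational points, already for rational surfaces.

\subsection*{Related work}
The semi-integral formal lemma \cite[Thm.~3.17]{MNS} and its variant in work of Wei \cite[Lem.~2.7]{WEI} concern finite subgroups. Infinite Brauer groups occur in Santens's study of stacky curves \cite{SANT} and in the conjecture on Campana points of Chow, Loughran, Takloo-Bighash and Tanimoto \cite[\S8]{CLTT}.

The closest earlier work is due to Demeio. In \cite{DEM1} he introduced the group which we call $\Theta$, and used it to answer a question of Harari negatively: the formal lemma can fail for the infinite group of cup products attached to a ramified abelian cover. In \cite{DEM3} he proved descent along solvable covers which are rationally connected, with no conditions on intersection multiplicities. Theorem~\ref{thm:torsion} makes no geometric assumption, allows $V$ to be non-proper, and preserves the semi-integral condition at every place.

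Our arithmetic input, Proposition~\ref{prop:key}, follows the idea of Scholz and Shafarevich of choosing auxiliary primes with prescribed mutual power residue symbols (see \cite[Ch.~IX]{NSW}). This idea was adapted to quasi-trivial tori in \cite{DEM3} and, as reported there, independently by Harpaz and Wittenberg. We give a complete proof of the version that we need.

The plan of the paper is as follows. Section~\ref{sec:covers} treats semi-integral points on abelian covers. In Section~\ref{sec:classes} we construct Galois cohomology classes with restricted ramification. We prove Theorem~\ref{thm:torsion} in Section~\ref{sec:torsion}, and Theorems~\ref{thm:full} and \ref{thm:main} in Section~\ref{sec:full}. The examples of Theorem~\ref{thm:sharp} occupy Section~\ref{sec:examples}.

\subsection*{Conventions}
\subsubsection*{Geometry}
Varieties are geometrically integral. For a $K$-variety $Z$ we put $\bar Z=Z_{\bar K}$. We write $\Br_0Z$ for the image of $\Br K$ in $\Br Z$, and $\Br_1Z$ for the kernel of $\Br Z\to\Br\bar Z$.

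\subsubsection*{Galois cohomology}
Let $\Gamma=\Gal(\bar K/K)$, with decomposition groups $\Gamma_v$. For a finite $\Gamma$-module $A$ we put $\hat A=\Hom(A,\bar K^*)$. If $\tau\colon\mu_n\to A$ is a homomorphism defined over a field $k\supset K$ and $x\in k^*$, then $\tau[x]\in H^1(k,A)$ is the image of the Kummer class of $x$. We use local duality and the following parts of Poitou--Tate duality \cite[Ch.~I, \S4]{MIL}.
\begin{enumerate}[label=(PT\arabic*)]
\item A family $a_v\in H^1(K_v,A)$, unramified for almost all $v$, comes from $H^1(K,A)$ if and only if $\sum_v\inv_v(a_v\cup c)=0$ for all $c\in H^1(K,\hat A)$. Let $T$ be a finite set containing the archimedean places, those dividing $\#A$ and those where $A$ is ramified. Then $(a_v)_{v\in T}$ comes from a class unramified outside $T$ if and only if it is orthogonal to all $c$ unramified outside $T$.
\item There is a perfect pairing of finite groups $\Sh^2(K,A)\times\Sh^1(K,\hat A)\to\Q/\Z$. For cocycles $e,c$ and cochains $h,\eta_v$ with $dh=e\cup c$ and $d\eta_v=e_v$, it is given by $\langle e,c\rangle=\sum_v\inv_v(\eta_v\cup c_v-h_v)$.
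\end{enumerate}

\section{Semi-integral points on abelian covers}\label{sec:covers}

In this section we collect the geometric facts needed for Theorem~\ref{thm:torsion}. We fix $n$ and put $I=\Gal(\bar Y/\bar W)$. This is the subgroup of $H_1(U(\CC),\Z)/n$ generated by the loops of $*$-arcs. It is a $\Gamma$-submodule, since $\Gamma$ permutes the $*$-arcs.

\subsection{Finite groups of classes}
The first lemma is the combinatorial part of Harari's formal lemma \cite[Cor.~2.6.1]{HAR}.

\begin{lemma}\label{lem:formal}
Let $W$ be an $n$-cover, $B\subset\Br W$ a finite subgroup and $T$ a finite set of places. Every $P\in M_W^{B\cap\Br^*W}$ agrees on $T$ with a point of $M_W^B$.
\end{lemma}

\begin{proof}
Enlarge $T$ so that $B$ vanishes at $P_v$ for $v\notin T$. Let $\Phi$ be the set of characters of $B$ which, for infinitely many $v$, are given by evaluation at a point of $M_{W,v}$. As $B$ has finitely many characters, the annihilator of $\Phi$ is $B\cap\Br^*W$. The character $\sA\mapsto-\sum_{v\in T}\inv_v\sA(P_v)$ is therefore a sum of elements of $\Phi$. Realise the summands at distinct places outside $T$, and modify $P$ there.
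\end{proof}

\subsection{Descent}
The next lemma belongs to classical descent theory (compare \cite{HS}). We include a proof in order to keep track of the classes used. Let $Z$ be a smooth variety, and let $\bar Z'\to\bar Z$ be a connected abelian \'etale cover whose group $A$ is killed by $n$. Assume that $\bar Z'\to Z$ is Galois. Its group $\Pi$ is an extension of $\Gamma$ by $A$. Let $\Theta$ be the image of $H^2(\Pi,\bar K^*)$ in $\Br Z$. The $K$-forms $Z'\to Z$ of the cover correspond to splittings of $\Pi\to\Gamma$. They are $A$-torsors, and are the twists of any one of them.

\begin{lemma}\label{lem:descent}
\begin{enumerate}[label=\emph{(\roman*)}]
\item A $K$-form exists if some $P\in Z(\A_K)$ is orthogonal to all classes of $\Theta[n]$ which become constant over every $K_v$.
\item Let $Z'$ be a $K$-form, with class $\lambda\in H^1(Z,A)$. Then $\Theta$ pulls back into $\Br_0Z'$, and $\Br_0Z+\lambda\cup H^1(K,\hat A)$ is a subgroup of finite index in $\Theta$.
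\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (i). Choose a continuous set-theoretic section $s$ of $\Pi\to\Gamma$, $g\mapsto\bar g$, and define $\ell\colon\Pi\to A$ by $g=\ell(g)s(\bar g)$. Then $d\ell$ is inflated from a cocycle $e$ on $\Gamma$, which represents the extension up to sign. Each $P_v$ gives a splitting $s_v\colon\Gamma_v\to\Pi$, and $\eta_v=\ell\circ s_v$ satisfies $d\eta_v=e_v$. Thus $[e]\in\Sh^2(K,A)$.

Let $c$ represent an element of $\Sh^1(K,\hat A)$. Since $H^3(K,\mu_n)$ injects into $\prod_vH^3(K_v,\mu_n)$, we have $e\cup c=dh$ with $h$ taking values in $\mu_n$. The cocycle $\ell\cup c-h$ on $\Pi$ defines $\sA\in\Theta[n]$. Over $K_v$, the cochain $\ell-\eta_v$ is a cocycle and $c$ is a coboundary, so $\sA$ becomes the constant class of $\eta_v\cup c_v-h_v$. Orthogonality to $\sA$ now says that $\langle e,c\rangle=0$. Hence $[e]=0$ by (PT2).

In (ii), the first claim holds because $\Gal(\bar Z'/Z')=\Gamma$. For the second, use the Hochschild--Serre spectral sequence of $\Pi=A\rtimes\Gamma$. The group $H^2(A,\bar K^*)$ is finite, and $\lambda\cup c$ maps to $\pm c$ in $H^1(\Gamma,H^1(A,\bar K^*))=H^1(K,\hat A)$.
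\end{proof}

\subsection{Local points}

\begin{lemma}\label{lem:finite}
Only finitely many $n$-covers $W$ have $M_W\ne\emptyset$.
\end{lemma}

\begin{proof}
Fix one $n$-cover $W$. It is a torsor under $J=H_1^*(X,D)/n$. We show that, for almost all $v$, the class $[W](P)\in H^1(K_v,J)$ is unramified for every $P\in M_v$. This suffices, since only finitely many twisting classes in $H^1(K,J)$ are unramified outside a given finite set.

Choose a resolution $\tilde X\to X$ which is an isomorphism over $U$ and has strict normal crossings boundary. Let $L/K$ be a finite extension which splits $J$ and $\mu_n$ and over which the geometric boundary components $E_i$ are defined. For a homomorphism $\psi\colon J\to\mu_n$, the torsor $\psi_*W_L$ is generically given by an $n$th root of a function with divisor congruent to $\sum c_iE_i$ modulo $n$, for some integers $c_i$. Spread out all these data.

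Let $v$ lie outside a large finite set, let $w\mid v$ be a place of $L$, and let $P\in M_v$ have multiplicities $e_i$ along the $E_i$ at $w$. Then $\psi_*[W](P)\in L_w^*/L_w^{*n}$ has valuation $\sum c_ie_i$ modulo $n$, and $\sum_ie_i\ord_{E_i}D_\alpha\in N_\alpha$ for all $\alpha$. The $E_i$ with $e_i>0$ meet modulo $w$, hence also in characteristic zero. There is therefore a curve germ over $\bar K$ with contact orders $e_i$ along the $E_i$, and it is a $*$-arc. The cover $\bar W$ is unramified along $*$-arcs, so $\sum c_ie_i\equiv0\bmod n$. This holds for all $\psi$, and $L_w/K_v$ is unramified, so $[W](P)$ is unramified.
\end{proof}

\begin{lemma}\label{lem:local}
Let $f\colon W\to U$ be an $n$-cover, let $\lambda\in H^1(W,I)$ be the class of a $K$-form $Y$ of $\bar Y\to\bar W$, and let $B\subset\Br W$ be finite. There are a finite extension $L_0/K$, homomorphisms $\tau_1,\dots,\tau_r\colon\mu_n\to I$ defined over $L_0$ whose images generate $I$, and a finite set of places $T_0\supset S$, such that the following hold for $v\notin T_0$.
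\begin{enumerate}[label=\emph{(\roman*)}]
\item Every unramified class in $H^1(K_v,I)$ equals $\lambda(Q)$ for some $Q\in W(K_v)$ at which $B$ vanishes and with $f(Q)\in\sU(\sO_v)$.
\item For every $K$-embedding $L_0\to K_v$, every $i$ and every uniformiser $\varpi$ of $K_v$, we have $\tau_i[\varpi]=\lambda(Q)$ for some $Q\in M_{W,v}$ at which $B$ vanishes.
\end{enumerate}
\end{lemma}

\begin{proof}
Spread out $Y\to W\to U$ and $B$ over $\sO_{T_0}$, so that the model of $Y$ is smooth with geometrically integral fibres. Twisting by an unramified class at $v$ does not change the geometric special fibre. The compactly supported Betti numbers of these fibres are bounded, so the Lang--Weil estimate is uniform in $v$ and in the twist. For large $v$, every such twist therefore has an $\sO_v$-point by Hensel's lemma. Since $\Br\sO_v=0$, this proves (i).

For (ii), choose finitely many $*$-arcs whose loops generate $I$, and let $\gamma\colon(C,c)\to\bar X$ be one of them. We may freely replace $C$ by an \'etale neighbourhood of $c$ having a single point over $c$. As $\bar W$ is unramified along $\gamma$, we may thus assume that $\gamma$ lifts to $\gamma'\colon C\setminus\{c\}\to\bar W$. We may also assume that there is an \'etale map $t\colon C\to\A^1$ vanishing only at $c$. The residue of $\gamma'^*\lambda$ at $c$ is a homomorphism $\tau\colon\mu_n\to I$, whose image is generated by the loop of $\gamma$. The class $\gamma'^*\lambda-\tau[t]$ is unramified at $c$, so we may assume that it is zero. By Tsen's theorem, $\gamma'^*B=0$.

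These data and identities descend to a number field $L_0$. Enlarge $T_0$ so that $C,c,t,\gamma$ spread out, with $t$ \'etale, and so that the ideal of $\sD_\alpha$ pulls back to $(t^{e_\alpha})$, where $e_\alpha=\ord_c\gamma^*D_\alpha\in N_\alpha$. Hensel's lemma gives an $\sO_v$-point congruent to $c$ at which $t=\varpi$. Its image under $\gamma'$ is the required point.
\end{proof}

\section{Cohomology classes with restricted ramification}\label{sec:classes}

In this section we construct global classes which, outside a given set of places, have only the local shapes occurring in Lemma~\ref{lem:local}. Let $A$ be a finite $\Gamma$-module killed by $n$, and let $\Omega$ be the finite group of $\Gamma$-equivariant alternating pairings $A\times A\to\mu_n$.

\subsection{Theta groups}
For $\omega\in\Omega$, use a decomposition of $A$ into cyclic groups to choose a bilinear map $\beta\colon A\times A\to\mu_n$, not necessarily equivariant, with $\omega(x,y)=\beta(x,y)\beta(y,x)^{-1}$. Let $E_\omega$ be the set $\mu_\infty\times A$ with the group law
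\[
(z,x)(z',y)=(zz'\beta(x,y),x+y).
\]
The following lemma is an analogue for finite modules of Demeio's theorem on invariant Brauer classes of tori \cite{DEM2}.

\begin{lemma}\label{lem:theta}
There is a continuous action of $\Gamma$ on the group $E_\omega$ which induces the given actions on the subgroup $\mu_\infty$ and on the quotient $A$.
\end{lemma}

\begin{proof}
For $\sigma\in\Gamma$, the bilinear map $\beta(\sigma x,\sigma y)/\sigma\beta(x,y)$ is symmetric. It is therefore a coboundary, as $\mu_\infty$ is divisible. Hence there is an automorphism $\psi_\sigma$ of $E_\omega$ inducing $\sigma$ on $\mu_\infty$ and on $A$, and we may choose $\psi_\sigma(1,x)$ to be locally constant in $\sigma$. The automorphisms which are trivial on both groups are the maps $(z,x)\mapsto(\chi(x)z,x)$ with $\chi\in\hat A$. Thus $\psi_\sigma\psi_\rho=\theta_{\sigma,\rho}\psi_{\sigma\rho}$ for a $2$-cocycle $\theta$ with values in $\hat A$. If $\theta=d\eta$, then $\eta_\sigma^{-1}\psi_\sigma$ is an action. It remains to prove that $[\theta]=0$.

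Let $x\in A^{\Gamma_v}$, and write $\psi_\sigma(1,x)=(k_\sigma,x)$ for $\sigma\in\Gamma_v$. Applying $\psi_\sigma\psi_\rho$ to $(1,x)$ gives $\theta_v\cup x=dk$. By local duality, $[\theta_v]=0$. Hence $[\theta]\in\Sh^2(K,\hat A)$, and we write $\theta_v=d\eta_v$.

Let $a$ be a cocycle representing an element of $\Sh^1(K,A)$, and put $\tilde a_\sigma=(1,a_\sigma)$. Define $h_{\sigma,\rho}\in\mu_\infty$ by
\[
\tilde a_\sigma\,\psi_\sigma(\tilde a_\rho)=h_{\sigma,\rho}\,\tilde a_{\sigma\rho}.
\]
Expanding $\tilde a_\sigma\psi_\sigma(\tilde a_\rho\psi_\rho(\tilde a_\nu))$ in two ways gives
\[
\sigma(h_{\rho,\nu})\,h_{\sigma,\rho\nu}=h_{\sigma,\rho}\,h_{\sigma\rho,\nu}\,\theta_{\sigma,\rho}(\sigma\rho a_\nu),
\]
that is, $dh=\theta\cup a$. Over $K_v$, replace $\psi_\sigma$ by the action $\eta_{v,\sigma}^{-1}\psi_\sigma$. In additive notation, this replaces $h_v$ by $h_v-\eta_v\cup a_v$. That cocycle therefore represents the image of $[a_v]=0$ under the connecting map of a central extension of $\Gamma_v$-groups, so its class is zero. Thus $\langle\theta,a\rangle=0$, and (PT2) gives $[\theta]=0$.
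\end{proof}

Fix such an action for each $\omega$. For every profinite group $\Pi$ with a continuous homomorphism to $\Gamma$, we obtain a connecting map of pointed sets
\[
q_\omega\colon H^1(\Pi,A)\to H^2(\Pi,\mu_\infty),
\]
compatible with pullback. In particular, $q_\omega$ maps $H^1(K,A)$ to $\Br K$ and $H^1(K_v,A)$ to $\Br K_v$. We call a finite Galois extension $L/K$ \emph{large} if $\mu_{2n}\subset L$ and $\Gal(\bar K/L)$ fixes $\{1\}\times A\subset E_\omega$ pointwise for every $\omega\in\Omega$. Such a field splits $A$ and $\hat A$.

\begin{lemma}\label{lem:values}
Let $L$ be large, and let $v\nmid n$ be a finite place unramified in $L$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The map $q_\omega$ vanishes on unramified classes in $H^1(K_v,A)$.
\item Suppose that $K_v=L_w$ for a place $w$ of $L$. Let $\varpi$ be a uniformiser, let $\tau\in\Hom(\mu_n,A)$, and let $b\colon\Gamma_v\to A$ be unramified with value $u$ on Frobenius. Define $k\in\Z/n$ by $\omega(\tau(\zeta),u)=\zeta^k$ for all $\zeta\in\mu_n$. Then
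\[
\inv_vq_\omega(\tau[\varpi]+b)=\pm k/n,
\]
where the sign depends only on conventions.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the cocycle defining $q_\omega$ factors through the unramified quotient $\hat\Z$ of $\Gamma_v$, and takes values in the finite group of roots of unity of $L$. Its class vanishes because $\hat\Z$ has cohomological dimension one.

In (ii), we have $q_\omega(a)=a\cup_\beta a$ for all $a\in H^1(K_v,A)$. The term $b\cup_\beta b$ vanishes by (i). The term $\tau[\varpi]\cup_\beta\tau[\varpi]$ is a multiple of the symbol $(\varpi,\varpi)_n=(\varpi,-1)_n$, which is trivial since $\mu_{2n}\subset K_v$. The two cross terms add up to $\tau[\varpi]\cup_\omega b$. This is the cup product of the Kummer class of $\varpi$ with the unramified character sending Frobenius to $k$.
\end{proof}

\subsection{Auxiliary primes}

\begin{proposition}\label{prop:key}
Let $\tau_1,\dots,\tau_r\colon\mu_n\to A$ be group homomorphisms whose images generate $A$. Let $L/K$ be large, with group $G$. Let $T$ be a finite set of places containing the archimedean places, those dividing $n$ and those ramified in $L$. Suppose that $a_v\in H^1(K_v,A)$, for $v\in T$, satisfy
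\begin{equation}\label{eq:recip}
\sum_{v\in T}\inv_v(a_v\cup c)=0\quad(c\in H^1(G,\hat A)),\qquad
\sum_{v\in T}\inv_vq_\omega(a_v)=0\quad(\omega\in\Omega).
\end{equation}
Then there is $a\in H^1(K,A)$ which restricts to $a_v$ for $v\in T$ and has the following property. If $a$ is ramified at $v\notin T$, then $v$ splits completely in $L$, and the restriction of $a$ to $K_v=L_w$ is $\tau_i[\varpi]$ for some $w\mid v$, some $i$ and some uniformiser $\varpi$.
\end{proposition}

\begin{proof}
\emph{Step 1: a first approximation.}
The classes $c\in H^1(K,\hat A)$ unramified outside $T$ form a finite group. If $c$ is non-zero over $L$, then by Chebotarev's theorem it is non-zero at some place outside $T$ which splits completely in $L$. Hence there is a finite set $\Sigma$ of such places such that every $c$ which is unramified outside $T$ and trivial on $\Sigma$ lies in $H^1(G,\hat A)$.

Put $T'=T\cup\Sigma$. By \eqref{eq:recip} and local duality, $(a_v)_{v\in T}$ extends to a family indexed by $T'$ which is orthogonal to all $c$ unramified outside $T'$. By (PT1), there is $a_0\in H^1(K,A)$, unramified outside $T'$, which restricts to $a_v$ for $v\in T$.

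Put $\tau_{r+i}=\tau_i$ for $1\le i\le r$. For each $v\in\Sigma$, choose one place $w\mid v$ of $L$. The $\tau_i$ generate $\Hom(\mu_n,A)$, and $H^1(L_w,A)=\Hom(\mu_n,A)\otimes L_w^*$. We may therefore write $-a_0=\sum_{i\le r}\tau_i[y_{i,w}]$ over $L_w$. Put $y_{j,w}=1$ for all remaining pairs with $1\le j\le2r$ and $w$ above $T'$.

\emph{Step 2: prime elements.}
Call $\pi\in L^*$ a \emph{prime element of type $j$} if the following hold:
\begin{itemize}
\item $\pi\in y_{j,w}L_w^{*n}$ for all $w$ above $T'$;
\item $\pi$ is a unit at all other places except one, denoted $w(\pi)$, where it is a uniformiser;
\item the place of $K$ below $w(\pi)$ splits completely in $L$.
\end{itemize}
A \emph{condition} consists of a finite set $F$ of places of $K$ disjoint from $T'$, called its support, and a class in $\sO_w^*/\sO_w^{*n}$ for each $w$ above $F$. An element satisfies the condition if it is a unit with the given class at each such $w$. Every condition is satisfied by a prime element of each type. Indeed, by Chebotarev's theorem, each class of a ray class group of $L$ contains infinitely many primes of degree one.

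Fix a generator $\zeta$ of $\mu_n$. Put $t_j=\tau_j(\zeta)$, and define $\kappa\colon G\to(\Z/n)^*$ by $\sigma\zeta=\zeta^{\kappa(\sigma)}$. For a unit $x$ at $w$, write the $n$th power residue symbol as $\zeta^{[x,w]}$. The \emph{colour} of a prime element $\pi$ is the tuple
\[
\Bigl(a_0(\mathrm{Frob}_{w(\pi)}),\ \bigl([\pi,\sigma^{-1}w(\pi)]\bigr)_{\sigma\in G\setminus\{1\}}\Bigr).
\]
There are finitely many colours. For each type $j$, there are a colour $c_j$ and a condition $\mathcal C_j$ such that every condition extending $\mathcal C_j$ is satisfied by a prime element of type $j$ and colour $c_j$. Otherwise we could exclude the colours one after another by successive extensions, and reach a condition satisfied by no prime element of type $j$. Extending the $\mathcal C_j$, we may assume that they all have the same support $F$.

Now choose $\pi_1,\dots,\pi_{2r}$ in turn, with $\pi_k$ of type $k$ and colour $c_k$ and satisfying $\mathcal C_k$. Put $w_k=w(\pi_k)$, and let $v_k\notin F$ be the place of $K$ below it. When choosing $\pi_k$, we extend $\mathcal C_k$ by prescribing arbitrary unit classes above $v_1,\dots,v_{k-1}$. The $v_k$ are then distinct. Put
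\[
s_{jk}(\sigma)=[\pi_k,\sigma^{-1}w_j]\qquad\text{for }(k,\sigma)\ne(j,1).
\]
By construction, the $s_{jk}(\sigma)$ with $j<k$ may be given arbitrary values, while the $s_{jj}(\sigma)$ are fixed by the colours. For $j<k$, apply Hilbert reciprocity to $(\pi_j,\sigma\pi_k)$. Away from $T'$, only $w_j$ and $\sigma w_k$ contribute, so
\begin{equation}\label{eq:hilbert}
s_{kj}(\sigma^{-1})=\kappa(\sigma)s_{jk}(\sigma)+\delta_{jk}(\sigma),
\end{equation}
where $\delta_{jk}(\sigma)$ is determined by the local elements chosen in Step~1.

\emph{Step 3: the corrected class.}
Set
\[
a=a_0+\sum_{k=1}^{2r}\cores_{L/K}\tau_k[\pi_k].
\]
This class restricts to $a_v$ on $T$ and to zero on $\Sigma$. It is unramified outside $T\cup\{v_1,\dots,v_{2r}\}$. Over $L$ it equals $a_0+\sum_{k,\sigma}\sigma(\tau_k[\pi_k])$. Its restriction to $L_{w_j}$ is therefore the sum of $\tau_j[\pi_j]$ and an unramified class, whose value on Frobenius is
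\[
u_j=a_0(\mathrm{Frob}_{w_j})+\sum_{(k,\sigma)\ne(j,1)}s_{jk}(\sigma)\,\sigma t_k .
\]
If $u_j\in\langle t_j\rangle$, then the unramified class is $\tau_j[x]$ for a unit $x$, and $a$ restricts to $\tau_j[x\pi_j]$. It thus suffices to make $u=(u_j)$ vanish in $\bigoplus_jA/\langle t_j\rangle$.

The vector $u$ depends only on the freely chosen values $s_{jk}(\sigma)$ with $j<k$. By \eqref{eq:hilbert}, increasing one of them by $1$ adds to $u$ the vector with entries
\begin{equation}\label{eq:move}
\sigma t_k\text{ in position }j,\qquad\kappa(\sigma)\sigma^{-1}t_j\text{ in position }k,
\end{equation}
and zero elsewhere. We must show that $u$ lies in the span of the vectors \eqref{eq:move}.

\emph{Step 4: duality.}
Consider a character of $\bigoplus_jA/\langle t_j\rangle$ which kills these vectors. It is a family of homomorphisms $\chi_j\colon A\to\Z/n$ such that
\begin{equation}\label{eq:chi}
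\chi_j(t_j)=0,\qquad\chi_j(\sigma t_k)+\kappa(\sigma)\chi_k(\sigma^{-1}t_j)=0\quad(j<k,\ \sigma\in G).
\end{equation}
Taking $\sigma=1$, we see that the matrix $(\chi_j(t_k))$ is alternating. Every relation among the generators $t_k$ of $A$ lies in its kernel. Hence there is an alternating form $\omega_0\colon A\times A\to\Z/n$ with $\chi_j=\omega_0(t_j,\cdot)$ for all $j$.

Each of the lists $t_1,\dots,t_r$ and $t_{r+1},\dots,t_{2r}$ generates $A$. Taking $j\le r<k$ in \eqref{eq:chi}, we obtain $\omega_0(x,\sigma y)=\kappa(\sigma)\omega_0(\sigma^{-1}x,y)$ for all $x,y\in A$. In other words, $\omega=\zeta^{\omega_0}$ lies in $\Omega$. Global reciprocity, \eqref{eq:recip} and Lemma~\ref{lem:values} now give
\[
0=\sum_v\inv_vq_\omega(a)=\pm\frac1n\sum_j\omega_0(t_j,u_j)=\pm\frac1n\sum_j\chi_j(u_j).
\]
So the character kills $u$, as required.
\end{proof}

\section{Brauer classes of bounded order}\label{sec:torsion}

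We can now prove the general formula.

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
\emph{The closure lies in the union.}
Let $P\in M^{(\Br U)[n]}$, and put $A=\Gal(\bar Y/\bar U)$. By Lemma~\ref{lem:descent}(i), the cover $\bar Y\to\bar U$ has a $K$-form $Y$. The classes $[Y]\cup c$ with $c\in H^1(K,\hat A)$ are killed by $n$. By (PT1), we may therefore twist $Y$ so that $P$ lifts to $Y(\A_K)$. Then $W=Y/I$ is an $n$-cover. The image of the lift in $M_W$ is orthogonal to $f^*((\Br U)[n])$, and it is orthogonal to $\Theta(W)$ by Lemma~\ref{lem:descent}(ii). Hence $P$ lies in the union.

The union has finitely many non-empty terms by Lemma~\ref{lem:finite}, so it remains to see that each is closed. Every class in $\Br^*W$ involves only finitely many places. Thus $B_n(W)$ cuts out a closed subset of $\prod_vM_{W,v}$. The map $\prod_vM_{W,v}\to\prod_vM_v$ is a product of proper maps, hence is closed. Since $f$ is finite, the preimage of $M$ under this map is $M_W$. Therefore $f(M_W^{B_n(W)})$ is closed in $M$.

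\emph{The union lies in the closure.}
Let $P\in M_W^{B_n(W)}$, and let $T_1$ be a finite set of places. A class which is constant over every $K_v$ lies in $\Br^*W$, since it vanishes at $P_v$ for almost all $v$. By Lemma~\ref{lem:descent}(i), the cover $\bar Y\to\bar W$ has a $K$-form $Y\to W$. Let $\lambda\in H^1(W,I)$ be its class, and put
\[
\Lambda=\Br_0W+\lambda\cup H^1(K,\hat I),\qquad B^+=f^*((\Br U)[n])+\Theta(W).
\]

We claim that $\Lambda$ has finite index in $B^+$. It has finite index in $\Theta(W)$ by Lemma~\ref{lem:descent}(ii). Next, $Y\to U$ is an $A$-torsor, say with class $\lambda_U$, and $H^1(\bar U,\mu_n)=\hat A$. In the Hochschild--Serre spectral sequence, $\lambda_U\cup c$ maps to $\pm c\in H^1(K,\hat A)$. These cup products and the constants thus generate the kernel of the map from $H^2(U,\mu_n)$ to the finite group $H^2(\bar U,\mu_n)$. Since $f^*(\lambda_U\cup c)=\lambda\cup c|_I$ and $H^2(U,\mu_n)$ surjects onto $(\Br U)[n]$, the claim follows.

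Apply Section~\ref{sec:classes} to the module $I$. Viewing $\lambda$ in $H^1(\Gal(\bar Y/W),I)$, we obtain classes $q_\omega(\lambda)\in\Theta(W)$, whose values at a local point $Q$ are $q_\omega(\lambda(Q))$. As $\Br W$ is torsion, there is a finite subgroup $B\subset B^+$ which contains these classes and satisfies $B^+=B+\Lambda$. Let $L_0$, $\tau_i$ and $T_0$ be given by Lemma~\ref{lem:local} for $B$, and choose a large field $L\supset L_0$, with group $G$. Let $B'\subset B^+$ be the finite group generated by $B$ and $\lambda\cup H^1(G,\hat I)$.

Since $B'\cap\Br^*W\subset B_n(W)$, Lemma~\ref{lem:formal} gives $P'\in M_W^{B'}$ agreeing with $P$ on $T_1$. Choose $T\supset T_0\cup T_1$ as in Proposition~\ref{prop:key}, so large that $B'$ vanishes at $P'_v$ for all $v\notin T$. The classes $a_v=\lambda(P'_v)$, for $v\in T$, then satisfy \eqref{eq:recip}. Let $a\in H^1(K,I)$ be the class provided by the proposition.

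Put $Q_v=P'_v$ for $v\in T$. For $v\notin T$, Lemma~\ref{lem:local} provides $Q_v\in M_{W,v}$ at which $B$ vanishes and such that $\lambda(Q_v)$ is the restriction of $a$. Its image lies in $\sU(\sO_v)$ whenever $a$ is unramified at $v$, so $Q=(Q_v)$ lies in $M_W$. This point is orthogonal to $B$ by construction, and to $\Lambda$ because $a$ is global. It is therefore orthogonal to $B^+$. Hence $f(Q)$ lies in $M^{(\Br U)[n]}$ and agrees with $f(P)$ on $T_1$.

\emph{Finiteness of $B_n(W)$.}
Keep the above notation, and suppose that $\lambda\cup c\in\Br^*W$. By Lemma~\ref{lem:local}(ii), we have $\tau_i[\varpi]\cup c=0$ over $L_w$, for all $i$ and almost all places $w$ of $L$ of degree one. The images of the $\tau_i$ generate $I$, so $c(\mathrm{Frob}_w)=0$ for almost all such $w$. Chebotarev's theorem gives $c\in H^1(G,\hat I)$. Thus $\Lambda\cap\Br^*W$ is finite modulo constants, and it has finite index in $B_n(W)$.
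\end{proof}

\section{The whole Brauer group}\label{sec:full}

In this section we pass from classes of bounded order to all of $\Br U$. The following lemma allows us to avoid any finiteness assumption on the transcendental Brauer group.

\begin{lemma}\label{lem:structure}
Assume that $H^1(X,\sO_X)=0$, and put $N=\#H_1(X(\CC),\Z)$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item The group $\Br U/(\Br_1U+\Br X)$ is finite.
\item There is a finite set of places $T_X$ such that every class in $N\Br X$ is constant on $X(K_v)$ for every $v\notin T_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D^\circ$ be the smooth locus of $\bigcup D_\alpha$. The residues of classes in $\Br U$ lie in $H^1(D^\circ,\Q/\Z)$. By the theorem of Katz and Lang \cite[Thm.~1]{KL}, applied to each component over its field of constants, this group has finite image in $H^1(D^\circ_{\bar K},\Q/\Z)$. By purity, a subgroup of finite index in $\Br U$ therefore maps into $(\Br\bar X)^\Gamma$. The map $\Br X\to(\Br\bar X)^\Gamma$ has finite cokernel. This is proved in \cite{CTS} for smooth projective varieties in characteristic zero, and the proper case follows by birational invariance. This proves (i).

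For almost all $v$, with residue characteristic $p$, the absolute ramification index is less than $p-1$, and $X$ has a smooth proper model whose special fibre $X_v$ satisfies $H^0(X_v,\Omega^1)=H^1(X_v,\sO)=0$. In particular, $H^1(\bar X_v,\Z/p)=0$. Under these conditions, Bright and Newton show that every $p$-primary class is constant on $X(K_v)$ \cite[Lemmas~11.2 and 11.3, and the proof of Thm.~D]{BN}.

If $\sA$ has order prime to $p$, then its residue lies in $H^1(X_v,\Q/\Z)$. The prime-to-$p$ part of $H^1(\bar X_v,\Q/\Z)$ is killed by $N$, by smooth proper base change. So $N\sA$ has constant residue. After subtracting an element of $\Br K_v$, it extends to the model by purity, and then vanishes on $X(K_v)$.
\end{proof}

The method of translating an adelic point by a group action in order to adjust its invariants is standard; see for example \cite{CAO}.

\begin{proof}[Proof of Theorem~\ref{thm:full}]
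Let $d$ be the degree of a Galois splitting field of $R$, and put $B_X=dN\Br X$. The image of $\Br X$ in $\Br\bar X$ is a torsion group with finite $k$-torsion for every $k$, so its quotient modulo $dN$ is finite. By Lemma~\ref{lem:structure}(i), there is a finite group $B$ such that
\[
\Br U=\Br_1U+B_X+B .
\]

\emph{The action on $B_X+B$.}
Let $k$ kill $B$, and put $e=k^2$. We claim that
\begin{equation}\label{eq:invariant}
\sA(g^ex)=\sA(x)\qquad(\sA\in B_X+B,\ g\in R(K_v),\ x\in U(K_v))
\end{equation}
for every place $v$. Pull classes back along the orbit map $R_{K_v}\to U$ of $x$. Over an extension of degree dividing $d$, the torus is open in a projective space. As $X$ is proper, the pullback of a class of $\Br X$ extends to that projective space, and is therefore constant. Corestriction gives the claim for $B_X$.

The pullback of a class of $B$ lifts to $H^2(R_{K_v},\mu_k)$. The $k$th power map acts as zero on $H^i(\bar R,\mu_k)$ for $i>0$. By the Hochschild--Serre spectral sequence, pulling back twice along this map makes the class constant. This proves \eqref{eq:invariant}.

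\emph{The action on $\Br_1U$.}
By \cite[Lemmes~6.6 and 6.9]{SAN}, the group $\Br_1/\Br_0$ of $R\times U$ is the direct sum of those of the factors, and the classes of $\Br_1R$ vanishing at the identity form the group $H^2(K,\hat R)$. Pulling back along the action, we obtain a homomorphism $\phi\colon\Br_1U\to H^2(K,\hat R)$ with
\begin{equation}\label{eq:phi}
\sA(gx)=\sA(x)+g\cup\phi(\sA).
\end{equation}

The kernel of $\phi$ has finite exponent modulo constants. To see this, consider the exact sequence
\[
H^2(K,\bar K[U]^*)\to\Br_1U\to H^1(K,\Pic\bar U).
\]
Its last term has finite exponent, because $\Pic\bar U$ is finitely generated. By Rosenlicht's lemma, $R$ acts on each unit through a character. On the first term, $\phi$ is induced by the resulting map of lattices $\bar K[U]^*/\bar K^*\to\hat R$. This map is injective by (H), so it has an equivariant left inverse after tensoring with $\Q$. The assertion follows.

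\emph{The approximation.}
One inclusion in the theorem is clear. For the other, let $P\in\bigcap_n\overline{M^{(\Br U)[n]}}$. Let $T$ be a finite set of places, and let $\mathcal N_v\subset M_v$ be an open neighbourhood of $P_v$ for $v\in T$. Note that $M_v$ is open in $U(K_v)$. Enlarge $T$ so that it contains $S\cup T_X$, and so that $R$ and its action spread out away from $T$, preserving each $\sD_\alpha$. Put $\sK_v=R(\sO_v)$ for $v\notin T$. For finite $v\in T$, choose a compact open subgroup $\sK_v\subset R(K_v)$ with $\sK_vP_v\subset\mathcal N_v$. Let $\sK=\prod_{v\nmid\infty}\sK_v$, and let $B_\sK$ be the right kernel of the pairing
\begin{equation}\label{eq:pairing}
\sK\times\Br_1U\to\Q/\Z,\qquad(g,\sA)\mapsto\sum_{v\nmid\infty}\inv_v\bigl(g_v^e\cup\phi(\sA)\bigr).
\end{equation}

Class numbers of tori are finite, so $R(K)\,\sK\,R(K\otimes_\Q\mathbb R)^0$ has finite index $h$ in $R(\A_K)$. If $\sA\in B_\sK$, then $he\,\phi(\sA)$ pairs trivially with $R(\A_K)$. By local duality, it lies in the finite group $\Sh^2(K,\hat R)$. Hence $B_\sK$ has finite exponent modulo constants. Since $2\Br K$ is divisible, there is an $n$ such that
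\[
B_\sK+B\subset(\Br U)[n]+\Br_0U .
\]

By Theorem~\ref{thm:torsion}, there is $Q\in M^{(\Br U)[n]}$ agreeing with $P$ on $T$. The point $P$ is orthogonal to $\Br X$, because each class of $\Br X$ is torsion and defines a closed condition on $M$. By Lemma~\ref{lem:structure}(ii), the point $Q$ is then orthogonal to $B_X$, as well as to $B_\sK+B$.

Pairing with $Q$ defines a character of $\Br_1U/B_\sK$. By Pontryagin duality, \eqref{eq:pairing} maps the compact group $\sK$ onto the character group of $\Br_1U/B_\sK$. By \eqref{eq:phi}, there is therefore $g\in\sK$ such that $g^eQ$ is orthogonal to $\Br_1U$. It remains orthogonal to $B_X+B$ by \eqref{eq:invariant}. Thus $g^eQ\in M^{\Br U}$, and its component at each $v\in T$ lies in $\mathcal N_v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $H_1^*(X,D)=0$, then the only $n$-cover is $U$ itself, and $B_n(U)\subset\Br^*U$. Theorems~\ref{thm:torsion} and \ref{thm:full} give $M^{\Br^*U}\subset\overline{M^{\Br U}}$. The reverse inclusion holds because $M^{\Br^*U}$ is closed. Parts (i) and (ii) follow from \eqref{eq:unram}.
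\end{proof}

\begin{remark}\label{rem:compare}
Suppose that $U(\A_K)\ne\emptyset$ and $H_1(U(\CC),\Z)\ne0$. Then $H^1(\bar U,\mu_\ell)\ne0$ for some prime $\ell$, so $H^1(K,H^1(\bar U,\mu_\ell))$ is infinite. The groups $H^3(K,\mu_\ell)$ and $(\Pic U)/\ell$ are finite, and $\Br K$ injects into $\Br U$. The Hochschild--Serre and Kummer sequences then show that $\Br U/\Br K$ is infinite.
\end{remark}

\section{Two counterexamples}\label{sec:examples}

It remains to prove Theorem~\ref{thm:sharp}. Darmon points are Campana points, so it suffices to prove non-emptiness in the Darmon case and emptiness in the Campana case.

\subsection{Finite homology}
The first example is built from the affine quadric of \cite[Ex.~7.4]{MNS}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(i)}]
Let $X=\PP^2\times\PP^1$, with coordinates $[x:y:z]$ and $[s:t]$ and its standard model over $\Z$. Put
\[
q=9x^2-3y^2+16z^2,\qquad F=xs^2+yst+zt^2 .
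\]
Give the divisor $q=0$ infinite weight, and give the smooth divisor $F=0$ a finite weight $m$. Both are geometrically irreducible, and their bidegrees are independent. Hence $\bar K[U]^*=\bar K^*$ and $H_1(U(\CC),\Z)$ is finite. The group $\Br_1U/\Br\Q$ embeds in $H^1(\Q,\Pic\bar U)$, so $\Br U/\Br V$ has finite exponent by Lemma~\ref{lem:structure}(i). Choose $m\ge2$ prime to this exponent. Since $m\Br(X,D)\subset\Br V$, we have $\Br(X,D)=\Br V$.

Write $V=V_0\times\PP^1$, where $V_0$ is the complement of the conic $q=0$. The affine quadric $V_1$ given by $q=1$ is an \'etale double cover $\rho\colon V_1\to V_0$, with class $\chi\in H^1(V_0,\mu_2)$. Both surfaces have only constant geometric units. Moreover, $\Br\bar V_0=0$, and the map from $\Pic\bar V_0=\Z/2$ to $\Pic\bar V_1=\Z$ is zero. Hence $\rho^*\Br V_0$ consists of constants.

Consider the adelic point of $V_1\times\PP^1$ equal to $((1/3,0,0),[1:0])$ for $v\ne3$ and to $((0,0,1/4),[0:1])$ for $v=3$. Its image lies in $\sU(\Z_p)$ for every prime $p$, and is orthogonal to $\Br V=\Br V_0$. Thus $M^{\Br V}\ne\emptyset$.

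On $V_1$ we have $(1-4z)(1+4z)=(3x)^2-3y^2$. The class
\[
\sB=(3,1-4z)=(3,1+4z)
\]
therefore lies in $\Br V_1$, and is invariant under the involution of $\rho$. It vanishes at real points. It also vanishes at $\Z_p$-points for $p\ne3$: for $p\ge5$ one of $1\pm4z$ is a unit, and for $p=2$ both are $1$ modulo $4$. At a $\Z_3$-point, one of $1\pm4z$ is $2$ modulo $3$, so the invariant is $1/2$. Hence $\sB$ pairs to $1/2$ with every integral adelic point of $V_1$. In particular, it is non-constant.

The extension $\Q(V_1)/\Q(V_0)$ is cyclic, so $H^3(\Z/2,\Q(V_1)^*)=0$ by Hilbert's Theorem~90. It follows that $\sB=\rho^*\sA_0$ for some $\sA_0\in\Br\Q(V_0)$. Each residue of $\sA_0$ on $V_0$ is killed by $\rho$, so it is either zero or the restriction of $\chi$. Let $g$ be a squarefree form, of degree $k$, defining the ramification divisor of $\sA_0$ on $V_0$. If $k$ were even, then $\sA_0+(\chi,g/x^k)$ would lie in $\Br V_0$ and pull back to $\sB$, which is impossible. So $k$ is odd, and we may form
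\[
\sA=\sA_0+\Bigl(\chi,\frac{gF}{x^{k+1}s^2}\Bigr).
\]
This class lies in $\Br U$ by purity, and it pulls back to $\sB$.

Suppose that $P\in M^{\Br U}$. By (PT1), there is $a\in\Q^*$ whose square class is $\chi(P_v)$ for all $v$. At a prime $p$, this is the class of $q(x,y,z)$ for primitive coordinates of $P_p$, and $q(x,y,z)$ is a unit. So all valuations of $a$ are even. As $q\equiv z^2\bmod3$, the number $a$ is a square in $\Q_3$, and hence in $\Q$. Thus $P$ lifts to an integral adelic point of $V_1\times\PP^1$. It then pairs with $\sA$ to give $1/2$, a contradiction.
\end{proof}

\subsection{A single unit}
The second example combines the finiteness forced by multiple fibres, as in \cite{CTSSD}, with the description of the Brauer--Manin set of $\mathbb G_m$ over $\Q$, as used in \cite{LX}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\emph{(ii)}]
Let $C$ be the Klein quartic $x^3y+y^3z+z^3x=0$ over $\Q$, and let $G$ be its automorphism group scheme, of order $168$. Then $C(\Q)\ne\emptyset$, and $C\to C/G\cong\PP^1$ has three branch points, of orders $2$, $3$ and $7$.

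We use the construction of Godeaux and Serre. In the projectivised regular representation of $G$, the non-free locus has codimension greater than $2$. Intersect general invariant hypersurfaces of large and divisible degree through a rational point of the free locus. By the theorems of Bertini and Lefschetz, this gives a smooth, geometrically simply connected projective surface $Z$, with a free $G$-action and a rational point $z$.

Put $X=(C\times Z)/G$, and let $g\colon X\to\PP^1$ be the projection. Then $X(\Q)\ne\emptyset$, and the fibres of $g$ away from the branch points are forms of $Z$. The manifold $X(\CC)$ is the quotient of $\mathbb H\times Z(\CC)$, where $\mathbb H$ is the upper half-plane, by a free action of the $(2,3,7)$ triangle group. This group is perfect, so $H_1(X(\CC),\Z)=0$.

Let $J$ be the set of $t\in\PP^1(\Q)$ such that $g^{-1}(t)$ has a $\Q_p$-point for every prime $p$. We claim that $J$ is finite. The \'etale cover $C\times Z\to X$ of proper varieties spreads out, so its fibres over $\Q_p$-points are unramified for all $p$ outside a fixed finite set. If $t\in J$ is not a branch point, then the fibre over a $\Q_p$-point of $g^{-1}(t)$ is isomorphic to $C_t\times\Q_p$. By Hermite's theorem, the fibres $C_t$ of $C\to\PP^1$ all split over one number field. As $C$ has genus $3$, Faltings's theorem proves the claim.

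Choose the coordinate on $\PP^1$ so that $\infty$ is not a branch point and does not lie in $J$. Choose $S\supset T_X$, with $T_X$ as in Lemma~\ref{lem:structure}, so that $g$ extends to a flat morphism $\sX\to\PP^1_{\sO_S}$ with $\sX$ smooth and proper. By the Weil bound for $C$, we may also assume that $g(\sX(\mathbb F_p))$ has at least three elements for all $p\notin S$. Choose distinct primes $p_t\notin S$, for $t\in J$, with $t$ integral at $p_t$. By the Chinese remainder theorem, there is an integer $t_0$, not a branch point, such that
\[
\ord_{p_t}(t-t_0)=1\qquad\text{for all }t\in J.
\]
Give $D_0=g^{-1}(t_0)$ weight $11$ and $D_\infty=g^{-1}(\infty)$ weight $13$.

The map $C\to X$, $c\mapsto(c,z)$, meets each of these two fibres transversally at $168$ geometric points of $C$. The meridians $\nu_0,\nu_\infty$ generate $H_1(U(\CC),\Z)$, and they therefore satisfy $168(\nu_0+\nu_\infty)=0$. Since $g-t_0$ is a non-constant unit, this group has rank one. Its quotient by $11\nu_0$ and $13\nu_\infty$ is trivial, so $H_1^{\dd}(X,D)=H_1^{\cc}(X,D)=0$.

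The two fibres are smooth, disjoint and geometrically simply connected. The residues of a class in $\Br U$ are thus elements $\psi_0,\psi_\infty\in H^1(\Q,\Q/\Z)$. Faddeev's reciprocity law on $C$ gives $168(\psi_0+\psi_\infty)=0$. If $11\psi_0=13\psi_\infty=0$, then both residues vanish. Hence $\Br(X,D)=\Br X$.

Take $x_0\in X(\Q)$. It lies in $U$, because $t_0,\infty\notin J$. Put $P_v=x_0$ for $v\in S$, and choose $P_p\in\sU(\Z_p)$ for $p\notin S$ by Hensel's lemma. By Lemma~\ref{lem:structure}(ii) with $N=1$, this point lies in $M^{\Br X}$.

Finally, suppose that $P\in M^{\Br U}$. It is orthogonal to the cyclic algebras $(\psi,g-t_0)$ for all $\psi\in H^1(\Q,\Q/\Z)$. So the id\`ele $(g(P_v)-t_0)_v$ lies in the kernel of the Artin map, which is $\Q^*\mathbb R_{>0}$. There is therefore $t\in\Q$ with $g(P_p)=t$ for all primes $p$, and $t\in J$. At $p=p_t$, the point $P_p$ meets $\sD_0$ with multiplicity one, contrary to the Campana condition.
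\end{proof}

\begin{remark}\label{rem:conic}
Let $X\to\PP^1_\Q$ be a conic bundle surface, and let $D$ be supported on two smooth fibres over rational points. If $M^{\Br U}\ne\emptyset$, then the last paragraph of the proof gives a fibre over a rational point which is soluble at every prime. A conic with this property has a rational point. An extension of Theorem~\ref{thm:main}(i) to these orbifolds would thus imply, on taking $S$ large, that the Brauer--Manin obstruction is the only one to the Hasse principle for conic bundles over $\PP^1_\Q$.
\end{remark}

\end{document}
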